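# Recoil and Energy Bounds for Close Head-on Collisions of Black Holes of Any Mass Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive closed-form, nonperturbative upper bounds on the energy radiated and the recoil produced when nearby black holes collide head-on from rest. They follow from a new lower bound on the horizon area of collinear Brill–Lindquist and Misner–Lindquist data, under the usual assumptions of the area theorem. For punctures of any number and any masses spanning a coordinate length $d\le M/4$, where $M$ is the ADM mass, the recoil is less than $151\,(4d/M)^4$ km/sec. The bounds vanish quadratically with the mass ratio, and the energy bound scales with separation as close limit perturbation theory predicts.

---

Gravitational waves from an asymmetric black hole merger carry linear momentum, and the resulting kick decides whether the remnant stays in its host galaxy. The simplest case is a head-on collision from rest. Anninos and Brandt [1] evolved such collisions numerically for mass ratios down to $1/4$. They estimated a maximum kick of 10–20 km/sec, well below the escape speed of about 200 km/sec that they quote for dwarf galaxies. Sperhake et al. [2] later reached a mass ratio of $1/100$, starting from coordinate separations above $7M$, and found a maximum near 4 km/sec. For holes that start very close together, the available estimates come from linearizing about the final hole [3,4]. Andrade and Price [4] found that a simple test of this approximation, useful for equal masses, does not seem to carry over to small mass ratios.

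None of these calculations gives an inequality valid in the full theory. The area theorem does [5,6], but for close holes it requires the area of the common horizon, which has been found numerically case by case (see, e.g., Ref. [7]). Among analytic results, Sormani and Stavrov Allen [8] bound the area from below by a quantity evaluated on the unknown horizon, and locate the horizons of widely separated holes. Botvinnik [9] obtains common minimal surfaces for sufficiently tight clusters from the implicit function theorem. Here we prove an explicit criterion for a common horizon and an explicit lower bound on its area. To our knowledge, they give the first nonperturbative analytic proof of the conclusion of Ref. [1] over a stated range of separations and for every mass ratio.

We consider time-symmetric data with metric $\Psi^4\delta_{ab}$, where

$$
\Psi=1+u,\qquad u=\sum_i\frac{a_i}{r_i},\qquad r_i=|\mathbf x-z_i\hat{\mathbf z}|,\qquad a_i>0 . \tag{1}
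$$

The poles $z_i$ lie on a bounded segment of the axis, and the ADM mass is $M=2\sum_ia_i$ (with $G=c=1$). Finite sums are Brill–Lindquist data [10], as used in Ref. [2]. The Misner–Lindquist data [11] of Ref. [1] have two infinite families of poles,

$$
(a,z)=(\operatorname{csch}\mu_{n,1},\ \coth\mu_{n,1}),\qquad(\operatorname{csch}\mu_{n,2},\ -\coth\mu_{n,2}),\qquad n\ge1 . \tag{2}
$$

Here $\mu_0=(\mu_1+\mu_2)/2$, and $\mu_{n,j}$ equals $n\mu_0$ for even $n$ and $\mu_j+(n-1)\mu_0$ for odd $n$. In this case Eq. (1), continued through the throats, describes a covering space of the two-sheeted manifold with the same exterior region.

We measure lengths in units of $M/2$, so that $\sum_ia_i=1$, and write $\langle q_i\rangle=\sum_ia_iq_i$. The origin is fixed by $\langle z_i\rangle=0$, and we put $r=|\mathbf x|$ and $b=\sup_i|z_i|$. The data enter our bounds only through two positive numbers $\sigma$ and $s$, which may be any that satisfy

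$$
\sigma^2\ge\langle z_i^2\rangle,\qquad s^2\ge\langle z_i^2\rangle+b^2 . \tag{3}
$$

For $R>s$ define

$$
f(R)=\frac{\sigma^2R}{2(R^2-s^2)^{3/2}} . \tag{4}
$$

This is a series in $R^{-2}$ with positive coefficients, so it is decreasing and convex.

Our main result is the following. *Suppose that some $R_0$ with $s<R_0<1$ satisfies*

$$
2f(R_0)<1-R_0 . \tag{5}
$$

*Then an outer trapped sphere $S$ surrounds all the poles, and every surface enclosing $S$ has area*

$$
A\ge\frac{16\pi M^2}{1+\delta},\qquad
\delta=\frac{\sigma^4}{8(1-\kappa^2)(1-s^2)^3}\le\frac{\sigma^4}{6(1-s^2)^3}, \tag{6}
$$

*where $\kappa=[f(R_0)-f(1)]/(1-R_0)$ lies between $0$ and $1/2$.*

This inequality runs opposite to the Penrose inequality $A\le16\pi M^2$ for the apparent horizon [12]. We prove it by calibration, the standard method of bounding an area by the flux of a divergence-free field [13]. The new ingredients are the choice of that field and of the surface $S$.

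We begin with an estimate that both constructions use. Let $\mathbf n_i=\nabla r_i$, and let $\gamma_i$ be the signed angle from $\mathbf x$ to $\mathbf n_i$ in the meridian plane. Vectors, norms and angles refer to the flat metric. For $r>b$ we have $\cos\gamma_i>0$ and $|\sin\gamma_i|\le|z_i|/r$, and we claim that

$$
\Phi\equiv\left\langle\frac{1-\cos\gamma_i}{r_i\sqrt{\cos\gamma_i}}\right\rangle\le\frac{\sigma^2}{2(r^2-b^2)^{3/2}} . \tag{7}
$$

A pole at the origin contributes nothing. For any other pole put $\xi=|z_i|/r$, $C=\cos\gamma_i$ and $h=(\xi^2-\sin^2\gamma_i)^{1/2}$. The law of cosines gives $r_i=r(C\pm h)$, and $C^2-h^2=1-\xi^2$. Hence

$$
\frac1{r_i}\le\frac{C+h}{r(1-\xi^2)},\qquad 1-C=\frac{\xi^2-h^2}{1+C}\le\frac{\xi^2-h^2}{2\sqrt C},
$$

and so

$$
\frac{1-C}{r_i\sqrt C}\le\frac{\xi^2B}{2r(1-\xi^2)},\qquad B=\left(1-\frac{h^2}{\xi^2}\right)\left(1+\frac hC\right).
$$

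Let $\lambda=(1-\xi^2)^{-1/2}$. Since $h<C$ we have $B\le2$. We also have

$$
B\le1+\frac hC-\frac{h^2}{\xi^2}\le1+\frac{\xi^2}{4C^2}\le\frac{3+\lambda^2}{4},
$$

and the last expression is at most $\lambda$ when $1\le\lambda\le3$. Thus $B\le\lambda$ in all cases. Each term in $\Phi$ is therefore at most $z_i^2/[2(r^2-z_i^2)^{3/2}]$, which proves Eq. (7).

From now on $R$ denotes the weighted geometric mean of the distances to the poles,

$$
R(\mathbf x)=\exp\langle\ln r_i\rangle .
$$

The inequality of arithmetic and geometric means gives $u\ge1/R$ and $R^2\le\langle r_i^2\rangle=r^2+\langle z_i^2\rangle$. The latter implies $r^2-b^2\ge R^2-s^2$. Wherever $R>s$ we therefore have

$$
r>b,\qquad \frac1u\le R,\qquad \frac\Phi u\le f(R). \tag{8}
$$

We take $S$ to be the level set $R=R_0$. In the ball $r\le b$ we have $R\le s$. Outside it, $\partial_r\ln R=\langle\cos\gamma_i/r_i\rangle>0$, and $R\to\infty$ at infinity. Thus $S$ is a smooth star-shaped sphere around that ball, and its exterior is the region $R>R_0$.

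Let $\mathbf N$ be the outward unit normal of $S$, which is parallel to $\nabla\ln R=\langle\mathbf n_i/r_i\rangle$, and set $c_i=\mathbf N\cdot\mathbf n_i/r_i$. A diameter of a ball subtends an acute angle at any exterior point, so $\mathbf n_i\cdot\mathbf n_j>0$ for all $i,j$. It follows that $0<c_i\le1/r_i$.

The Hessian of $\ln r_i$ is $(I-2\mathbf n_i\mathbf n_i)/r_i^2$, and its trace on the tangent plane of $S$ is $2c_i^2$. Since $|\nabla\ln R|=\langle c_i\rangle$, the flat mean curvature of $S$ is $H_0=2\langle c_i^2\rangle/\langle c_i\rangle$. In addition,

$$
\partial_N\Psi=-\langle c_i/r_i\rangle\le-\langle c_i^2\rangle,\qquad
\langle c_i\rangle\ge\partial_r\ln R\ge u-\Phi .
$$

The physical mean curvature $H$ then obeys

$$
\Psi^3H=\Psi H_0+4\partial_N\Psi\le H_0\left(1+u-2\langle c_i\rangle\right)\le H_0(1-u+2\Phi)\le H_0u\,[R_0-1+2f(R_0)] . \tag{9}
$$

The right side is negative by Eq. (5). On a time-symmetric slice $H$ is the outgoing null expansion, so $S$ is outer trapped.

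We next construct the calibrating field. For each ordered pair of poles, spread a charge $a_ia_j$ uniformly along the segment joining them, taking a point charge when $i=j$. Let $\mathbf X$ be the flat-space Coulomb field of all these charges. The total charge is one and lies inside $S$, so $\mathbf X$ has flux $4\pi$ through every surface enclosing $S$.

The field of a uniform rod of unit charge bisects $\mathbf n_i$ and $\mathbf n_j$, and has magnitude $\{r_ir_j\cos[(\gamma_i-\gamma_j)/2]\}^{-1}$. Put $t_i=\tan(\gamma_i/2)$ and $p_i=a_i/(ur_i)$, so that $\sum_ip_i=1$. The orthonormal components of $\mathbf X$ are then

$$
\frac{X_r}{u^2}=\sum_{i,j}p_ip_j\frac{1-t_it_j}{1+t_it_j},\qquad
\frac{X_\theta}{u^2}=\sum_{i,j}p_ip_j\frac{t_i+t_j}{1+t_it_j} . \tag{10}
$$

For $r>b$ we have $\sup_i|t_i|<1$, so the denominators can be expanded in absolutely convergent series. Define

$$
T_n=\sum_ip_it_i^n,\qquad F=1+2\sum_{k\ge1}T_{2k}^2,\qquad G=2\sum_{k\ge0}T_{2k+1}^2 .
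$$

Equation (10) becomes

$$
\frac{X_r}{u^2}=F-G,\qquad \frac{X_\theta}{u^2}=2\sum_{k\ge0}T_{2k+1}(T_{2k}-T_{2k+2}).
$$

We apply the Cauchy–Schwarz inequality first to the last sum, and then in the form $T_{2k+1}^2\le T_{2k}T_{2k+2}$:

$$
\frac{X_\theta^2}{u^4}\le2G\sum_{k\ge0}(T_{2k}-T_{2k+2})^2=2G\Big(F-2\sum_{k\ge0}T_{2k}T_{2k+2}\Big)\le2G(F-G).
$$

Hence $|\mathbf X|^2/u^4\le F^2-G^2\le F^2$.

To bound $F$ we use $(1-t_i^2t_j^2)^2\ge(1-t_i^4)(1-t_j^4)$ and the identity $t_i^2/\sqrt{1-t_i^4}=(1-\cos\gamma_i)/(2\sqrt{\cos\gamma_i})$. These give

$$
F-1=2\sum_{i,j}p_ip_j\frac{t_i^2t_j^2}{1-t_i^2t_j^2}\le2\bigg(\sum_i\frac{p_it_i^2}{\sqrt{1-t_i^4}}\bigg)^2=\frac{\Phi^2}{2u^2}.
$$

By Eq. (8), on and outside $S$,

$$
|\mathbf X|\le u^2\left[1+\tfrac12f(R)^2\right]. \tag{11}
$$

The excess of $|\mathbf X|$ over $u^2$ is thus quadratic in the quadrupole moment $\sigma^2$ at every point. The more obvious field $-\nabla u$ would leave an excess linear in $\sigma^2$.

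It remains to compare $u^2$ with the area density $\Psi^4$. We have

$$
\frac{\Psi^4}{16u^2}=\left[1+\frac{(u-1)^2}{4u}\right]^2\ge1+\frac{(u-1)^2}{2u}, \tag{12}
$$

and the constant in Eq. (6) can be written $\delta=f(1)^2/[2(1-\kappa^2)]$. Where $R\ge1$, monotonicity gives $f(R)^2/2\le\delta$, and the right side of Eq. (12) is at least one.

Where $R_0\le R\le1$, put $x=1-R$. Since $u\ge1/R\ge1$, the right side of Eq. (12) is at least $1+x^2/2$. Convexity gives $f(R)\le f(1)+\kappa x$, and Cauchy–Schwarz gives $[f(1)+\kappa x]^2\le2\delta+x^2$. Thus $1+f(R)^2/2\le(1+\delta)(1+x^2/2)$.

In both regions, then, $16|\mathbf X|\le(1+\delta)\Psi^4$. For any surface $\Sigma$ enclosing $S$,

$$
4\pi=\oint_\Sigma\mathbf X\cdot d\mathbf S\le\frac{1+\delta}{16}\oint_\Sigma\Psi^4\,dS=\frac{1+\delta}{16}\,A .
$$

Since $M=2$ in our units, this proves Eq. (6). The surface $\Sigma$ need not be connected or smooth, as the divergence theorem holds for any bounded set of finite perimeter.

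To pass from the initial slice to the radiation we make the same assumptions as Hawking [5]. Weak cosmic censorship holds, so that outer trapped surfaces are hidden from infinity and the area of the event horizon cannot decrease [14]. The exterior settles to a single Schwarzschild hole, whose four-momentum is the ADM four-momentum less that of the waves.

Let the final hole have rest mass $M_f$, speed $v$ and Lorentz factor $\Gamma$. The event horizon encloses $S$ on the initial slice, so Eq. (6) gives $M_f^2\ge M^2/(1+\delta)$. The radiated energy $E=M-\Gamma M_f$ therefore satisfies

$$
\frac EM\le1-\frac1{\sqrt{1+\delta}}\le\frac\delta2 . \tag{13}
$$

The radiated momentum has magnitude $\Gamma M_fv$. It cannot exceed $E$, because the Bondi energy flux is nonnegative in every direction. Hence $M\ge\Gamma M_f(1+v)$, so $(1+v)/(1-v)\le M^2/M_f^2\le1+\delta$ and

$$
v\le\frac{\delta}{2+\delta}. \tag{14}
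$$

Equations (13) and (14) include all multipoles and all nonlinear couplings among them.

We now compare these bounds with galactic escape speeds. Let the poles span a segment of length $d$, put $D=2d/M$, and let the farther end lie at distance $wd$ from the origin, where $1/2\le w<1$. Orient the axis so that the segment is $[-(1-w)D,\,wD]$ in our units. Averaging the inequality $(wD-z_i)[z_i+(1-w)D]\ge0$ shows that Eq. (3) is satisfied by

$$
\sigma^2=\eta D^2,\qquad s^2=wD^2,\qquad \eta=w(1-w).
$$

For two punctures, $w$ is the larger weight and $\eta=a_1a_2/(a_1+a_2)^2$. The ratio of their bare masses $m_i=2a_i(1+a_j/d)$ takes every value in $(0,1]$ as $w$ varies.

Suppose that $d\le M/4$ and take $R_0=4/5$. Condition (5) reads $4\sigma^2<(0.64-s^2)^{3/2}$, and it follows from $\eta<(0.64-w/4)^{3/2}$. For $w\le0.9$ the right side of this last inequality exceeds $0.26$, while $\eta\le0.25$. For $w\ge0.9$ it exceeds $0.24$, while $\eta\le0.09$. The condition therefore holds for all masses, and

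$$
\max\left(v,\ \frac EM\right)\le\frac{4\eta^2(d/M)^4}{3\,(1-4wd^2/M^2)^3}\qquad(d\le M/4). \tag{15}
$$

To maximize over the masses write $w=1/2+y$, with $0\le y<1/2$. Then $\eta^2\le e^{-8y^2}/16$ and $(1-w/4)^{-3}\le(8/7)^3e^{y}$, and the product of these bounds is at most $(32/343)e^{1/32}<0.0963$. For any number of collinear holes with any masses, and $d\le M/4$, we obtain

$$
\frac EM<5.02\times10^{-4}\left(\frac{4d}M\right)^4,\qquad v<151\left(\frac{4d}M\right)^4\ \text{km/sec}. \tag{16}
$$

The range of separations grows as the masses become more unequal. If $s<1$, the choice $R_0^2=(3+2s^2)/5$ gives $1-R_0>(1-s^2)/5$ and $R_0^2-s^2=3(1-s^2)/5$. Condition (5) then holds whenever

$$
11\sigma^2\le(1-s^2)^{5/2}. \tag{17}
$$

Thus the bound (15) applies at any fixed $d<M/2$ once $\eta$ is small enough. For weights in the ratio $1:100$ and $d=0.4M$, Eq. (17) is satisfied and $v<21$ km/sec. The elementary estimate $A\ge16\pi w^2M^2$, obtained by keeping only the heavier pole in $\Psi$, gives a bound linear in the mass ratio, and in this example allows about 3000 km/sec.

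The criterion also reaches the close end of the window $0.5\lesssim\mu_j\lesssim3$ of Ref. [1]. For $(\mu_1,\mu_2)=(0.7,0.5)$, before rescaling and recentering, the series (2) give

$$
\sum a_i\simeq6.0555,\qquad \sum a_iz_i\simeq-2.0846,\qquad \sum a_iz_i^2\simeq16.0925 .
$$

We may therefore take $\sigma^2=0.0693$ and $s^2=0.179$. With $R_0=4/5$ we find $f(R_0)\simeq0.0886<0.1$, $f(1)\simeq0.0466$ and $\kappa\simeq0.210$. Hence $\delta<1.14\times10^{-3}$ and $v<171$ km/sec.

A perturbative comparison, which plays no part in the proof, shows how much Eq. (6) gives away. Take $\sigma^2=\langle z_i^2\rangle$ and let the separation tend to zero at fixed weights, so that $u\simeq1/r+\sigma^2P_2(\cos\theta)/r^3$. To order $\sigma^4$, the surface $\ln r=\beta\sigma^2P_2(\cos\theta)$ has area

$$
\frac{A}{16\pi M^2}=1+\frac{\sigma^4}{10}\left(7\beta^2-10\beta+3\right).
$$

The minimum, at $\beta=5/7$, is $1-2\sigma^4/35$. In the same limit $\kappa\to0$ at fixed $R_0$, and Eq. (6) gives $1-\sigma^4/8$. Our area deficit thus has the right dependence on separation and mass ratio, with a coefficient too large by the factor $35/16$. The dependence $\eta^2d^4$ in Eq. (15) is also that of the quadrupole energy in the close limit approximation [4].

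These results are upper limits, and they lie well above the simulated kicks [1,2]. They apply only to holes that start inside a common horizon. In particular they do not cover most of the runs of Ref. [1], or infall from large distances, where the evidence for a small recoil remains numerical and perturbative. For $d\le M/4$, however, Eq. (16) shows that under the standard assumptions no choice of masses can produce a kick as large as the 200 km/sec needed to leave a dwarf galaxy.

---

[1] P. Anninos and S. Brandt, Phys. Rev. Lett. **81**, 508 (1998), gr-qc/9806031.

[2] U. Sperhake, V. Cardoso, C. D. Ott, E. Schnetter and H. Witek, Phys. Rev. D **84**, 084038 (2011), arXiv:1105.5391.

[3] R. H. Price and J. Pullin, Phys. Rev. Lett. **72**, 3297 (1994).

[4] Z. Andrade and R. H. Price, Phys. Rev. D **56**, 6336 (1997), gr-qc/9611022.

[5] S. W. Hawking, Phys. Rev. Lett. **26**, 1344 (1971).

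[6] G. W. Gibbons and B. F. Schutz, Mon. Not. R. Astron. Soc. **159**, 41P (1972).

[7] H. Yoshino, T. Shiromizu and M. Shibata, Phys. Rev. D **72**, 084020 (2005), gr-qc/0508063.

[8] C. Sormani and I. Stavrov Allen, arXiv:1707.03008.

[9] B. Botvinnik, arXiv:2611.20282.

[10] D. R. Brill and R. W. Lindquist, Phys. Rev. **131**, 471 (1963).

[11] C. W. Misner, Ann. Phys. (N.Y.) **24**, 102 (1963); R. W. Lindquist, J. Math. Phys. **4**, 938 (1963).

[12] G. Huisken and T. Ilmanen, J. Diff. Geom. **59**, 353 (2001); H. L. Bray, J. Diff. Geom. **59**, 177 (2001).

[13] R. Harvey and H. B. Lawson, Acta Math. **148**, 47 (1982); M. Freedman and M. Headrick, Commun. Math. Phys. **352**, 407 (2017).

[14] R. M. Wald, *General Relativity* (University of Chicago Press, 1984), Sec. 12.2; P. T. Chruściel, E. Delay, G. J. Galloway and R. Howard, Ann. Henri Poincaré **2**, 109 (2001).
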